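\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage{enumitem}\setlist{nosep}
\usepackage[margin=2.98cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rankr}{Cubical Rank Rigidity}

\DeclareMathOperator{\dist}{\mathsf{d}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}

\title{Effective rank rigidity by skewering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zalloum's effective rank rigidity theorem, both for CAT(0) cube complexes with factor systems and for hierarchically hyperbolic groups. The proof follows one condition up the hierarchy: that a group element $h$ sends a domain $U$ to a transverse domain, and that $h^{-1}U$ and $hU$ project far apart in $U$. It needs no curtains, no a priori lower bound on translation lengths, and no infinite-order element to start from. As a result, the hypothesis of virtual torsion-freeness can be dropped.
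\end{abstract}

\maketitle

\section{Introduction}

Caprace and Sageev proved the following dichotomy for cubulated groups.

\begin{rankr}[{\cite[Proposition 3.5 and Theorem 6.3]{CS}}]
Let an infinite group $G$ act properly cocompactly on a CAT(0) cube complex $X$. Either the essential core of $X$ is a product of two unbounded CAT(0) cube complexes, or $G$ contains a rank-one element, but not both.
\end{rankr}

Hagen \cite[Question 6.4]{Hagen} asked for an effective version, in which the length of the rank-one element is bounded independently of the generating set. Zalloum \cite{Zalloum} gave one for free actions on complexes with a factor system. That theorem is the case $s=1$ of the following.

\begin{introthm}[Effective rank rigidity]\label{thm:A}
Let $X$ be a CAT(0) cube complex with a factor system and let $s\geq1$. There is $m=m(X,s)$ with the following property. If an infinite group $G$ acts properly cocompactly on $X$ with vertex stabilizers of order at most $s$, and $T$ is a finite generating set of $G$, then exactly one of the following holds.
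\begin{enumerate}
\item The essential core of $X$ is a product of two unbounded CAT(0) cube complexes.
\item $G$ contains a rank-one element $g$ with $|g|_T\leq m$.
\end{enumerate}
\end{introthm}

In \cite{Zalloum}, item (1) is phrased for $X$ itself, which is the same thing when $X$ is essential. In general one has to pass to the core: the square-tiled plane with a pendant edge at each vertex is not a product, yet $\mathbb Z^2$ acts on it freely and cocompactly without rank-one elements.

Durham, Hagen and Sisto \cite{DHS} proved a similar dichotomy for hierarchically hyperbolic groups (HHGs), later reproved by Petyt and Spriano \cite{PS}. Zalloum made it effective for virtually torsion-free HHGs. We need no assumption on torsion.

\begin{introthm}\label{thm:B}
For every infinite HHG $G$ there is $m=m(G)$ such that, for every finite generating set $T$, exactly one of the following holds.
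\begin{enumerate}
\item $G$ is quasi-isometric to a product of two unbounded hierarchically hyperbolic spaces.
\item $G$ contains a Morse element $g$ with $|g|_T\leq m$.
\end{enumerate}
In case $(2)$, unless $G$ is virtually cyclic, two elements of $T$-length at most $m$ freely generate a stable subgroup whose nontrivial elements are all Morse. This subgroup quasi-isometrically embeds in $\calC S$, where $S$ is the unique maximal unbounded domain.
\end{introthm}

Both theorems come from one statement about hierarchically hyperbolic spaces (HHSes).

\begin{introthm}\label{thm:C}
Let $G$ act by HHS automorphisms on an HHS $(X,\frakS)$ with maximal domain $S$. Suppose there is a function $\nu\colon[0,\infty)\to\mathbb N$ with
\[
|\{g\in G:\dist_X(x,gx)\leq R\}|\leq\nu(R)\qquad\text{for all }x\in X,\ R\geq0.
\]
There is $m$, depending only on $(X,\frakS)$ and $\nu$, with the following property. If $T\subset G$ is finite and $\langle T\rangle$ has unbounded orbits in $\calC S$, then some $g\in\langle T\rangle$ with $|g|_T\leq m$ is loxodromic on $\calC S$.
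\end{introthm}

The model for such results is Mangahas' theorem on short pseudo-Anosov elements \cite{Mangahas}; see \cite{FK} for graph products. We do not revisit the companion results of \cite{Zalloum}, such as the explicit formula for the Morse element or the independence from $G$ of the constant for free subgroups in the cubical case.

\subsection{Uniform exponential growth}
By Theorem \ref{thm:B}, an HHG that contains a Morse element and is not virtually cyclic has uniform exponential growth. This is due to Abbott, Ng and Spriano \cite{ANS} for virtually torsion-free HHGs, and to Wan and Yang \cite{WY} for colorable ones. For HHGs with a Morse element, Theorem \ref{thm:B} also answers the question in \cite{Zalloum} of whether short infinite-order elements exist in the presence of torsion.

\subsection{Summary of the proof}
Say that $h$ \emph{skewers} a domain $U$ if $hU$ is transverse to $U$ and the projections of $h^{-1}U$ and $hU$ to $\calC U$ are far apart. In the tree of flats, where $U$ is a coordinate line of a flat, this means that the axis of $h$ enters and leaves that flat at points with very different $U$-coordinates. There are two steps, each of which may end early by producing a short loxodromic on $\calC S$.

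\smallskip
\noindent(1) \emph{Some short element skewers some domain} (Proposition \ref{prop:start}). Otherwise, all short transverse translates of a domain $U$ project near a single point $p_U\in\calC U$. These points are the coordinates of a point of $X$ that no short element moves far, and this contradicts properness.

\smallskip
\noindent(2) \emph{If a short element $h$ skewers $U$, then a short element skewers a strictly larger domain} (Proposition \ref{prop:up}). The passing-up lemma, applied to the domains $h^iU$, gives a larger domain $W$ in which a bounded power $a$ of $h$ makes progress. If $a$ moves $W$, then $a$ skewers $W$. If $a$ fixes $W$, then $b$ or $ab$ skewers $W$ whenever $bW$ is transverse to $W$.

\smallskip
Finite complexity ends the process.

The plan of climbing the hierarchy along chains of transverse translates is Zalloum's. It appears in qualitative form in \cite[Section 3]{PS}, as does the alternative between fixing a domain and moving it to a transverse one. The simplification comes from the choice of inductive statement. The induction in \cite{Zalloum} carries an element that is loxodromic on a domain. Restoring that property at each level takes curtains, a flipping lemma, Durham's strengthened passing-up lemma, and a second induction for the case where the new domain is not invariant. Here that case is already the desired conclusion. Step (1) adapts Serre's fixed point lemma for trees \cite{Serre}, using the realization theorem. It replaces the uniform bound on translation lengths from \cite{AHPZ}, which rests on injective metrics. No lemma of \cite{Zalloum} is used.

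\section{Hyperbolic spaces}

Write $\tau(a)=\lim_k\dist(p,a^kp)/k$ for the stable translation length of an isometry $a$. It is at most $\dist(p,ap)$ for every $p$, and $a$ is \emph{loxodromic} if $\tau(a)>0$. We need two standard facts.

\begin{lemma}\label{lem:hyp}
For each $\delta$ there is $\delta'$ such that the following hold in every $\delta$-hyperbolic geodesic space.
\begin{enumerate}
\item $\tau(a)\geq\dist(a^{-1}p,ap)-\dist(p,ap)-\delta'$ for every isometry $a$ and every point $p$.
\item If $A$ is a finite set of isometries and $A\cup A^2$ contains no loxodromic, then some point is moved at most $\delta'$ by every element of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (2) is \cite[Theorem 1.4]{BF}. Item (1) goes back to Gromov. Put $D_k=\dist(p,a^kp)$ and $c=D_2-D_1-\delta'$, and assume $c>0$. The four-point condition for $p,ap,a^2p,a^{k+1}p$ gives $\max\{D_{k-1},D_{k+1}\}\geq D_k+c$. By induction, $D_{k+1}\geq D_k+c$ for all $k\geq1$.
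\end{proof}

\section{Hierarchically hyperbolic spaces}

We refer to \cite[Definition 1.1]{BHS2} for the definition of an HHS $(X,\frakS)$ and list what we use. Each \emph{domain} $U\in\frakS$ has a hyperbolic space $\calC U$ and a coarsely surjective projection $\pi_U\colon X\to\calC U$. Two domains are nested ($\nest$), orthogonal ($\perp$) or transverse ($\trans$), and $S$ is the unique $\nest$-maximal domain. If $U\nest V$ and $V\perp W$, then $U\perp W$. When $V\trans U$ or $V\pnest U$ there is a nonempty set $\rho^V_U\subset\calC U$. When $U\pnest V$ there is a coarse map $\rho^V_U\colon\calC V\to\calC U$.

In an expression $\dist_U(\cdot,\cdot)$, a point $x\in X$ stands for $\pi_U(x)$ and a domain $V$ stands for $\rho^V_U$. The value is the \emph{diameter of the union} of the two sets, so the triangle inequality holds exactly.

An action \emph{by HHS automorphisms} is an isometric action on $X$, together with an action on $\frakS$ preserving the three relations and compatible isometries $g\colon\calC U\to\calC gU$, such that $g\pi_U(x)=\pi_{gU}(gx)$ and $g\rho^V_U=\rho^{gV}_{gU}$; see \cite[Section 2]{PS}. An HHG is a group acting in this way properly and cocompactly, with finitely many orbits of domains. If $aW=W$, then $\tau_W(a)$ is the stable translation length of $a$ on $\calC W$.

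There are constants $E,N,P$, depending only on $(X,\frakS)$, such that the sets $\pi_U(x)$ and $\rho^V_U$ have diameter at most $E$ and the following hold. Items (H1) and (H7) are Lemmas 2.2 and 2.5 of \cite{BHS2}, and the others are axioms, with $E$ enlarged to suit our convention.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:N} Any $N+1$ distinct domains include a transverse pair. In particular, no domain is properly nested in one of its translates.
\item\label{H:B} (Consistency) Let $x\in X$. If $U\trans V$, then $\dist_U(x,V)\leq E$ or $\dist_V(x,U)\leq E$. If $U\pnest V$, then $\dist_V(x,U)\leq E$ or $\dist_U(x,\rho^V_U(\pi_V(x)))\leq E$.
\item\label{H:rho} If $U\nest V$, $V\trans W$ and $U$ is not orthogonal to $W$, then $\rho^U_W$ is a bounded set and $\dist_W(U,V)\leq E$.
\item\label{H:PR} (Partial realization) Given pairwise orthogonal domains $U_j$ and points $p_j\in\calC U_j$, there is $x\in X$ with $\dist_{U_j}(x,p_j)\leq E$ for all $j$, and with $\dist_V(x,U_j)\leq E$ whenever $U_j\trans V$ or $U_j\pnest V$.
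\item\label{H:BGI} (Bounded geodesic image) Let $U\pnest W$. A geodesic of $\calC W$ that stays more than $E$ away from $\rho^U_W$ has image of diameter at most $E$ under $\rho^W_U$. We also use the usual consequence: if $\dist_U(x,y)>E$, then
\[\dist_W(x,y)\geq\dist_W(x,U)+\dist_W(U,y)-E.\]
\item\label{H:U} (Uniqueness) For each $D$ there is $R$ such that $\dist_X(x,y)\leq R$ whenever $\dist_U(x,y)\leq D$ for all $U$.
\item\label{H:P} (Passing up) If $\dist_{U_i}(x,y)>E$ for $P$ distinct domains $U_i$, then some $U_i$ is properly nested in a domain $W$ with $\dist_W(x,y)>50E$.
\end{enumerate}

We take $E$ large enough that Lemma \ref{lem:hyp}(2) holds in $\calC S$ with $E$ in place of $\delta'$, and that Lemma \ref{lem:hyp}(1) gives
\begin{equation}\label{eq:tau}
\tau_W(a)\geq\dist_W(a^{-1}x,ax)-\dist_W(x,ax)-E\qquad\text{whenever }aW=W\text{ and }x\in X.
\end{equation}

Finally, we restate the realization theorem in a convenient form.

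\begin{lemma}\label{lem:real}
For each $D$ there is $\theta$ with the following property. Let $p_U\in\calC U$ be given for each $U\in\frakS$. Suppose that for any two distinct domains $U,V$ some $z\in X$ satisfies $\dist_U(z,p_U)\leq D$ and $\dist_V(z,p_V)\leq D$. Then some $x\in X$ satisfies $\dist_U(x,p_U)\leq\theta$ for all $U$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{BHS2}, the conclusion holds with $\theta=\theta(\kappa)$ if the tuple $(p_U)$ is $\kappa$-consistent. This means that it satisfies \ref{H:B} with $(p_U)$ in place of $(\pi_U(x))$ and $\kappa$ in place of $E$. Take $\kappa=D+2E$. For $U\trans V$, apply \ref{H:B} to $z$. If $U\pnest V$ and $\dist_V(p_V,U)>\kappa$, then a geodesic from $p_V$ to $\pi_V(z)$ stays more than $E$ away from $\rho^U_V$. So \ref{H:BGI} and \ref{H:B} give $\dist_U(z,\rho^V_U(p_V))\leq2E$, and hence $\dist_U(p_U,\rho^V_U(p_V))\leq\kappa$.
\end{proof}

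\section{Skewering domains in HHSes}

In this section and the next we assume the hypotheses of Theorem \ref{thm:C}. Replacing $G$ by $\langle T\rangle$, we may suppose that $T$ generates $G$. Let $B_n=\{g\in G:|g|_T\leq n\}$.

\begin{definition}
An element $h\in G$ \emph{skewers} a domain $U$ if $hU\trans U$ and $\dist_U(h^{-1}U,hU)\geq10E$. A \emph{chain} is a sequence $(U_i)$ of translates of one domain such that consecutive terms are transverse and $\dist_{U_i}(U_{i-1},U_{i+1})\geq10E$ for every interior index $i$.
\end{definition}

Thus $h$ skewers $U$ exactly when $(h^iU)_{i\in\mathbb Z}$ is a chain. The next two lemmas are well known; compare \cite{ANS,PS,Zalloum}.

\begin{lemma}\label{lem:chain}
The terms of a chain are pairwise transverse, and for $i<j<k$ we have
\[\dist_{U_j}(U_i,U_k)\geq\dist_{U_j}(U_{j-1},U_{j+1})-4E.\]
\end{lemma}

\begin{proof}
We show by induction on $k-j\geq1$ that $U_j\trans U_k$ and $\dist_{U_j}(U_{j+1},U_k)\leq2E$. Applying this to the chain and to its reverse proves the lemma. The case $k-j=1$ is clear.

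For $k-j>1$, the inductive hypothesis gives $U_{j+1}\trans U_k$ and $\dist_{U_{j+1}}(U_j,U_k)\geq8E$. By \ref{H:PR}, the domains $U_j,U_k$ are then neither equal nor orthogonal, so they are transverse. Let $x$ be given by \ref{H:PR} for the single domain $U_k$. Then $\dist_{U_{j+1}}(x,U_j)\geq7E$, so $\dist_{U_j}(x,U_{j+1})\leq E$ by \ref{H:B}. Also $\dist_{U_j}(x,U_k)\leq E$, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:b}
For each domain $U\neq S$ there is $b_U\in B_{2N}$ with $b_UU\trans U$.
\end{lemma}

\begin{proof}
The orbit of $U$ is infinite, since otherwise $\bigcup_g\rho^{gU}_S$ would be a bounded invariant subset of $\calC S$. Hence the sets $B_kU$ increase strictly with $k$. By \ref{H:N}, there are $g,g'\in B_N$ with $gU\trans g'U$. Take $b_U=g^{-1}g'$.
\end{proof}

\begin{proposition}\label{prop:start}
There is $n_0$, depending only on $(X,\frakS)$ and $\nu$, such that some element of $B_{n_0}$ is loxodromic on $\calC S$ or skewers a domain.
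\end{proposition}

\begin{proof}
Let $\theta$ be given by Lemma \ref{lem:real} for $D=49E$, and let $R$ be given by \ref{H:U} for $D=2\theta+24E$. Put $n=\max\{2N,\nu(R)\}$, $r=2n+2N$ and $n_0=2r$. Suppose that no element of $B_{2r}$ is loxodromic on $\calC S$ or skewers a domain.

\smallskip
\noindent\underline{Claim 1:} If $g,h\in B_r$, and $gU$ and $hU$ are both transverse to $U$, then $\dist_U(gU,hU)\leq24E$.

\smallskip
Suppose not. Since neither $g$ nor $h$ skewers $U$, both $\dist_U(g^{-1}U,hU)$ and $\dist_U(h^{-1}U,gU)$ exceed $14E$. Consider the sequence
\[(gh)^{-1}U,\quad h^{-1}U,\quad U,\quad gU,\quad ghU.\]
Consecutive terms are transverse. By equivariance, the distance between the projections of the two neighbors is $\dist_U(g^{-1}U,hU)$ at the second and fourth terms, and $\dist_U(h^{-1}U,gU)$ at the third. So this is a chain, and $gh$ skewers $U$ by Lemma \ref{lem:chain}. This contradiction proves the claim.

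\smallskip
For $U\neq S$, choose $p_U\in\rho^{b_UU}_U$. By Lemma \ref{lem:hyp}(2), choose $p_S\in\calC S$ moved at most $E$ by every element of $B_n$. Then for every domain $U$,
\begin{align}
\dist_U(p_U,gU)&\leq24E&&\text{if }g\in B_r\text{ and }gU\trans U,\label{eq:a}\\
\dist_{gU}(gp_U,p_{gU})&\leq24E&&\text{if }g\in B_n.\label{eq:b}
\end{align}
Indeed, \eqref{eq:a} follows from Claim 1, and \eqref{eq:b} holds for $U=S$ by the choice of $p_S$. For $U\neq S$, the point $gp_U$ lies in the projection to $\calC gU$ of the translate $(gb_Ug^{-1})gU$. Since $gb_Ug^{-1}\in B_r$, we get \eqref{eq:b} from \eqref{eq:a}.

\smallskip
\noindent\underline{Claim 2:} For distinct domains $U,V$ there is $z\in X$ with $\dist_U(z,p_U)\leq49E$ and $\dist_V(z,p_V)\leq49E$.

\smallskip
We may assume $V\neq S$. Let $b=b_V\in B_n$. There is $y\in X$ with
\[\dist_U(y,p_U)\leq E\qquad\text{and}\qquad\dist_{bU}(y,p_{bU})\leq25E.\]
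If $bU=U$ or $bU\perp U$, this is immediate from \ref{H:PR}. If $bU\trans U$, apply \ref{H:PR} to $U$ and $p_U$. Then $\dist_{bU}(y,U)\leq E$, while $\dist_{bU}(p_{bU},U)\leq24E$ by \eqref{eq:a}.

Now apply \ref{H:B} to $y$ and the pair $V\trans bV$. If $\dist_V(y,bV)\leq E$, take $z=y$. Otherwise $\dist_{bV}(y,V)\leq E$, and we take $z=b^{-1}y$. In that case $\dist_V(z,b^{-1}V)\leq E$, so $\dist_V(z,p_V)\leq25E$ by \eqref{eq:a}. Moreover $\dist_U(z,p_U)=\dist_{bU}(y,bp_U)\leq49E$ by \eqref{eq:b}. This proves the claim.

\smallskip
Lemma \ref{lem:real} now gives $x\in X$ with $\dist_U(x,p_U)\leq\theta$ for all $U$. For $g\in B_n$ and any $U$, \eqref{eq:b} yields $\dist_{gU}(gx,x)\leq2\theta+24E$. Hence $\dist_X(x,gx)\leq R$ for all $g\in B_n$. But $G$ is infinite, so $|B_n|\geq n+1>\nu(R)$, a contradiction.
\end{proof}

\section{Algebraic passing up}

\begin{proposition}\label{prop:up}
If $h\in B_n$ skewers $U$, then some element of $B_{Pn+2N}$ is loxodromic on $\calC S$ or skewers a domain $W$ with $U\pnest W$.
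\end{proposition}

\begin{proof}
Let $x$ be given by \ref{H:PR} for the single domain $U$. By Lemma \ref{lem:chain}, the domains $h^jU$ are pairwise transverse, and
\begin{equation}\label{eq:rel}
\dist_{h^jU}(h^ix,h^kx)\geq\dist_{h^jU}(h^iU,h^kU)-2E\geq4E\qquad\text{for }i<j<k.
\end{equation}
Apply \ref{H:P} to the points $x,h^{P+1}x$ and the domains $hU,\dots,h^PU$. After translating by a suitable $h^{-j}$ with $1\leq j\leq P$, we get a domain $W$ with $U\pnest W$ and $\dist_W(h^{-j}x,h^{P+1-j}x)>50E$. So there is $a\in\{h^{-j},h^{P+1-j}\}\subset B_{Pn}$ with
\[\dist_W(x,ax)>25E.\]
We have $\dist_U(a^{-1}x,ax)>E$ by \eqref{eq:rel}, and $\dist_W(x,U)\leq E$ by the choice of $x$. Hence \ref{H:BGI} gives
\begin{equation}\label{eq:align}
\dist_W(a^{-1}x,ax)\geq\dist_W(a^{-1}x,x)+\dist_W(x,ax)-3E.
\end{equation}

\smallskip
\noindent\emph{Case 1: $aW\neq W$.} Since $a^{\pm1}U$ is transverse to $U\nest W$, it is not orthogonal to $W$. Therefore $a^{\pm1}W$ is not orthogonal to $W$ either, and so $a^{\pm1}W\trans W$. By \ref{H:rho} and the choice of $x$,
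\[\dist_W(a^{\pm1}x,a^{\pm1}W)\leq\dist_W(a^{\pm1}x,a^{\pm1}U)+\dist_W(a^{\pm1}U,a^{\pm1}W)\leq2E.\]
With \eqref{eq:align}, this gives $\dist_W(a^{-1}W,aW)>18E$. Thus $a$ skewers $W$.

\smallskip
\noindent\emph{Case 2: $aW=W$.} Now $\dist_W(a^{-1}x,x)=\dist_W(x,ax)$, so \eqref{eq:tau} and \eqref{eq:align} give $\tau_W(a)>21E$. If $W=S$ we are done. Otherwise let $b=b_W$. Both $bW$ and $abW$ are transverse to $W$, and $\dist_W(bW,abW)\geq\tau_W(a)>21E$. So one of them projects more than $10E$ away from $b^{-1}W$. Since $(ab)^{-1}W=b^{-1}W$, one of $b$ and $ab$ skewers $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $n_0$ from Proposition \ref{prop:start}, and put $n_{i+1}=Pn_i+2N$ and $m=n_N$. Suppose $B_m$ contains no loxodromic on $\calC S$. Then Propositions \ref{prop:start} and \ref{prop:up} give domains $U_0\pnest U_1\pnest\dots\pnest U_N$, with $U_i$ skewered by an element of $B_{n_i}$. This contradicts \ref{H:N}.
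\end{proof}

\section{Consequences: main results}

As in \cite{Zalloum}, it remains to combine the effective statement with qualitative rank rigidity and standard facts about acylindrical actions. A domain $U$ is \emph{unbounded} if $\calC U$ is. We use the following published results.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R:PS} In an infinite HHG $G$, the $\nest$-maximal unbounded domains form a finite nonempty set. If there is more than one, then $G$ is quasi-isometric to a product of two unbounded HHSes \cite[Theorem 3.2 and Remark 3.3]{PS}.
\item\label{R:acyl} An HHG acts acylindrically on the hyperbolic space of its maximal domain \cite[Theorem K]{BHS1}.
\end{enumerate}

\smallskip
\noindent In the next three items, a finitely generated group $G$ acts acylindrically on a hyperbolic geodesic space $Y$.
\smallskip

\begin{enumerate}[label=(R\arabic*),resume]
\item\label{R:AM} An infinite finitely generated subgroup whose orbit map to $Y$ is a quasi-isometric embedding is stable in $G$ \cite[Theorem 1.5]{AM}. In particular, loxodromics are Morse.
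\item\label{R:DGO} If $g$ is loxodromic, then the elements $t$ with $tg^kt^{-1}=g^l$ for some $k,l\neq0$ form a virtually cyclic subgroup $K_g$ \cite[Lemma 6.5 and Corollary 6.6]{DGO}.
\item\label{R:F} There is $M$, depending only on the action, such that if $a,b$ are loxodromic and $[a^p,b^q]\neq1$ for all $p,q\neq0$, then $\langle a^M,b^M\rangle$ is free of rank two and quasi-isometrically embeds in $Y$ \cite[Theorem 14]{Fujiwara}. (This is stated for graphs, and $Y$ is equivariantly quasi-isometric to a graph.)
\end{enumerate}

\subsection{Effective rank rigidity for HHGs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A group quasi-isometric to a product of two unbounded HHSes has no Morse element, so the two alternatives are exclusive. Suppose (1) fails. By \ref{R:PS} there is a unique maximal unbounded domain, which is necessarily $G$-invariant. The domains not nested in it are bounded, and uniformly so because there are finitely many orbits. Discarding them leaves an HHG structure: uniqueness survives by the uniform bound, and the other axioms are inherited. So we may assume that the maximal domain $S$ is unbounded.

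The action of $G$ on $\calC S$ is cobounded, and a proper cocompact action admits a function $\nu$. Theorem \ref{thm:C} therefore gives a loxodromic $g$ on $\calC S$ with $|g|_T\leq m_0$, where $m_0$ is independent of $T$. It is Morse by \ref{R:acyl} and \ref{R:AM}.

Suppose $G$ is not virtually cyclic. By \ref{R:DGO}, some $t\in T$ lies outside $K_g$. If $g^p$ commuted with $tg^qt^{-1}$ for some $p,q\neq0$, then $tg^qt^{-1}$ would lie in $K_g$. A nonzero power of it would then be a power of $g$, forcing $t\in K_g$. So \ref{R:F} applies to $g$ and $tgt^{-1}$. The elements $g^M$ and $tg^Mt^{-1}$ have length at most $m=Mm_0+2$ and freely generate a subgroup that quasi-isometrically embeds in $\calC S$. By \ref{R:AM}, this subgroup is stable and its nontrivial elements are Morse.
\end{proof}

\subsection{Effective rank rigidity for cube complexes}

\begin{proof}[Proof of Theorem \ref{thm:A}]
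The intersection of the $\Aut(X)$-translates of a factor system is again a factor system, so we may fix an $\Aut(X)$-invariant one. By \cite[Remark 13.2]{BHS1}, it gives an HHS structure $\frakS$ on the vertex set of $X$. The group $\Aut(X)$ acts on this structure by HHS automorphisms, and every group acting properly cocompactly on $X$ is an HHG with respect to it. For such a group, an element is rank-one if and only if it is Morse \cite{CharneySultan}.

By Cubical Rank Rigidity, it suffices to show that if $G$ contains a rank-one element, then it contains a short one. In that case \ref{R:PS} gives a unique maximal unbounded domain, and we discard the domains not nested in it as above. The resulting HHS depends only on $X$. Since $X$ admits a proper cocompact action, its balls of radius $R$ contain at most $\beta(R)$ vertices, for a function $\beta$ depending only on $X$. Thus Theorem \ref{thm:C} applies with $\nu=s\beta$. It gives $m=m(X,s)$ and an element $g$ with $|g|_T\leq m$ that is loxodromic on the maximal domain. By \ref{R:acyl} and \ref{R:AM}, $g$ is Morse, and hence rank-one.
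\end{proof}

\end{document}
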